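# Prescribing the flow category when the Morse index is infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Morse function on a Hilbert manifold, with all critical points of infinite index and co-index. Abbondandolo and Majer showed that the dimensions of the spaces of gradient lines can be prescribed by choosing the Riemannian structure. We prescribe the spaces themselves, with their corners and their composition law. A finite flow category arises from $f$ if and only if it can be represented by continuous descending paths, and the Riemannian structure can then be taken equivalent to any given one. If the manifold is connected and $f$ satisfies the Palais–Smale condition for a complete structure, then every flow category arises, finite or not, from a structure with the same two properties.

## Introduction

Let $f$ be a smooth Morse function on a Hilbert manifold $M$, always assumed separable and infinite dimensional. Suppose that every critical point has infinite Morse index and co-index. Morse theories for such functions rely on additional data, such as a polarization [CJS] or a subbundle of $TM$ [AM2].

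Abbondandolo and Majer [AM1] showed that such data are unavoidable. For any $a:\mathrm{crit}(f)\to\mathbb Z$ they find a Riemannian structure, equivalent to a given one, for which each non-empty intersection $W^u(x)\cap W^s(y)$ is transverse and has dimension $a(x)-a(y)$. Finitely many intersections can be forced to be non-empty, provided that $a(x)>a(y)$ and a descending curve joins $x$ to $y$. Their theorem does not say which other intersections of positive expected dimension are empty, whether the intersections are relatively compact, or which manifolds they are.

Two related results construct the function as well. An example in [AM2] has a transverse intersection $Z\times\mathbb R$, with $Z$ an arbitrary manifold. In finite dimensions, Calle and Liu [CL] obtain arbitrary compact subsets of $\mathbb R^n$ as spaces of gradient lines, without transversality. Here $f$ is given, and we prescribe all the spaces of gradient lines at once.

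Fix an infinite dimensional separable Hilbert space $E$, and set
$$H=E\times E,\qquad \mathfrak q(p,q)=\tfrac12(|q|^2-|p|^2),\qquad J(p,q)=(p,-q).$$
A *Morse chart* at $x$ is a chart with values in $H$ in which $f=f(x)+\mathfrak q$.

For critical points with $f(x)>f(y)$, let $P(x,y)$ be the space of continuous paths $\gamma:[f(y),f(x)]\to M$ with end points $y,x$ and with $f(\gamma(t))=t$. It carries the compact-open topology, and concatenation is associative. The possibly broken gradient lines of a Riemannian structure $g$ form a subspace $\mathcal M_g(x,y)\subset P(x,y)$.

A *flow category* $\mathcal C$ on $\mathrm{crit}(f)$ (cf. [CJS]) consists of:

- compact finite dimensional manifolds with corners $\mathcal C(x,y)$, empty unless $f(x)>f(y)$;
- associative composition maps, which embed $\mathcal C(x,y)\times\mathcal C(y,z)$ smoothly onto subsets $F_y\subset\partial\mathcal C(x,z)$.

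We require that a point of codimension $k$ lie in exactly $k$ of the sets $F_y$, and that these be the facets of a corner chart around it. Every morphism is then a product of interior points in a unique way. No grading, orientation or framing is assumed, and components may have different dimensions. We call $\mathcal C$ *finite* if only finitely many $\mathcal C(x,y)$ are non-empty.

A *representation* of $\mathcal C$ is a family of continuous maps $\Psi:\mathcal C(x,y)\to P(x,y)$ taking composition to concatenation. We say that $g$ *realizes* $\mathcal C$ if:

- all stable and unstable manifolds meet transversally;
- $g$ is Euclidean in a Morse chart at each source or target of a morphism;
- some representation maps each $\mathcal C(x,y)$ diffeomorphically *onto* $\mathcal M_g(x,y)$, whose smooth structure is recalled in Lemma 1.1.

**Theorem A.** *Let $\mathcal C$ be a finite flow category on $\mathrm{crit}(f)$, and let $g_0$ be a Riemannian structure on $M$. The following are equivalent:*

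*(i) for some Riemannian structure $g$ there are homeomorphisms $\mathcal C(x,y)\to\mathcal M_g(x,y)$ preserving composition;*

*(ii) $\mathcal C$ has a representation;*

*(iii) $\mathcal C$ is realized by a structure $g$ with $c^{-1}g_0\le g\le c\,g_0$ for some $c>0$.*

*In (iii), the realization can be chosen homotopic, through representations, to any given representation.*

**Theorem B.** *Suppose that $M$ is connected and that $f$ satisfies the Palais–Smale condition for some complete Riemannian structure. Then every flow category on $\mathrm{crit}(f)$, finite or not, has a representation. Moreover, it is realized by a complete Riemannian structure for which $f$ satisfies the Palais–Smale condition.*

Theorem A contains the theorem of [AM1], in the following sharper form.

**Corollary.** *Let $a:\mathrm{crit}(f)\to\mathbb Z$. Let $(x_i,y_i)$ be finitely many pairs with $a(x_i)>a(y_i)$ and $P(x_i,y_i)\ne\emptyset$. There is a structure equivalent to $g_0$ for which $W^u(x)\cap W^s(y)$, $x\neq y$, is non-empty exactly when $(x,y)$ belongs to the transitive closure of this set of pairs. These intersections are transverse, relatively compact, and of dimension $a(x)-a(y)$.*

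Conversely, by Lemma 1.1, the spaces $\mathcal M_g$ form a flow category whenever $g$ is Euclidean in Morse charts, the intersections are transverse and finite dimensional, and the spaces are compact. So under the hypotheses of Theorem B the axioms of a flow category are the only constraint.

For instance, one may choose any family of disjoint pairs with $f(x)>f(y)$, and a closed manifold for each pair. These manifolds are then the only spaces of gradient lines. Taking points, one obtains a mod 2 Morse complex whose homology has the unpaired critical points as a basis.

Section 5 shows that condition (ii) is a real obstruction, and that (iii) can fail for infinite categories even under the hypotheses of Theorem B. We do not treat non-compact spaces of broken lines, or infinite categories without the Palais–Smale condition.

The proofs have two parts. First we create the prescribed lines, one space at a time, using general position and Kuiper's theorem. Then we destroy all other lines. In Theorem A this is done by $C^0$-small perturbations, whose effect is detected by discontinuous linear functionals. In Theorem B it is done in auxiliary hyperbolic directions, which are absorbed into $M$ at the end. From [AM1] we borrow the adapted coordinates, the patching of constant vector fields, and the passage from a vector field to a Riemannian structure.

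## 1. Broken flow lines

A smooth vector field $X$ is *gradient-like* if it vanishes on $\mathrm{crit}(f)$ and $Xf<0$ elsewhere. It is *standard at $x$* if it equals $J$ in a Morse chart at $x$, which we then keep fixed.

A *line* is a non-constant orbit joining two critical points, and $\mathcal M_X(x,z)\subset P(x,z)$ is the space of possibly broken lines. A line is *regular* if the unstable and stable manifolds meet transversally along it, in finite dimension. A broken line is regular if its pieces are.

A *segment* is a compact piece of the closure of an orbit. We parametrize it by the value of $f$ and extend it by constants, so that uniform convergence makes sense. A sequence of segments is *almost connecting* if its initial points converge to a critical point, and so do its final points.

Part (i) of the next lemma is a local version of a known construction (see [Q], [We]).

**Lemma 1.1.** *Let $\gamma\in\mathcal M_X(x,z)$ be regular, and let $X$ be standard at the critical points on $\gamma$.*

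*(i) Near $\gamma$, the space $\mathcal M_X(x,z)$ consists of regular elements and is a manifold with corners. Its facets correspond to the breaking points of $\gamma$, and concatenation parametrizes them diffeomorphically.*

*(ii) For each neighborhood $\mathcal O$ of $\gamma$ in $\mathcal M_X(x,z)$ there is $\delta>0$ such that every almost connecting sequence of segments $\delta$-close to $\gamma$ has a subsequence converging to an element of $\mathcal O$.*

*Proof.* Let $x=y_0,\dots,y_k=z$ be the critical points on $\gamma$. Let $S$ be the unit sphere of $E$, and let $\epsilon>0$ be small. For $0<i<k$, $a_i^\pm\in S$ and small $\rho_i\ge0$, consider in the chart at $y_i$ the points
$$\mathrm{in}_i=\Big(\rho_ia_i^-,\sqrt{\epsilon+\rho_i^2}\,a_i^+\Big),\qquad \mathrm{out}_i=\Big(\sqrt{\epsilon+\rho_i^2}\,a_i^-,\rho_ia_i^+\Big).$$
They lie on the levels $f(y_i)\pm\epsilon/2$ and are joined by an orbit, which is broken exactly when $\rho_i=0$. Every passage close to $y_i$ is obtained once in this way. At the two ends set
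$$\mathrm{out}_0=\big(\sqrt{\epsilon+|q|^2}\,a_0^-,q\big),\qquad \mathrm{in}_k=\big(p,\sqrt{\epsilon+|p|^2}\,a_k^+\big).$$

Let $T_i$ be the holonomy along the $i$-th piece of $\gamma$. Segments close to $\gamma$ give solutions of
$$T_i(\mathrm{out}_{i-1})=\mathrm{in}_i,\qquad i=1,\dots,k.$$
The nearby elements of $\mathcal M_X(x,z)$ are the solutions with $p=q=0$.

When $p$, $q$ and all the $\rho_i$ vanish, the $i$-th equation involves only $(a_{i-1}^-,a_i^+)$. By regularity, its linearization in these variables is onto and has finite dimensional kernel. By the implicit function theorem, the solutions are parametrized by $p,q,\rho_1,\dots,\rho_{k-1}$ and finitely many further real variables.

Setting $p=q=0$ gives corner charts. They are compatible, because on each stratum the coordinates depend smoothly on the pieces, and a change of $\epsilon$ is a smooth change of the $\rho_i$. Setting $\rho_i=0$ splits the system into the systems of the two parts. Surjectivity of the linearization persists at nearby solutions, and is equivalent to transversality along their pieces. This proves (i).

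Along an almost connecting sequence $p,q\to0$, because $|q|$ decreases and $|p|$ increases with time. The remaining parameters lie in a compact set, which gives (ii). ∎

**Lemma 1.2.** *Let $Z\subset M$ be compact, and let $X$ be standard at the critical points in $Z$. Consider an almost connecting sequence of segments whose maximal distance from $Z$ tends to zero. Then a subsequence converges uniformly to a broken line in $Z$ or to a constant.*

*Proof.* The segments solve $\gamma'=X/(Xf)$. Near $Z$ this field is bounded outside the Morse charts. In the chart at $y$ its norm is $|u|^{-1}\le(2|t-f(y)|)^{-1/2}$, which is integrable in $t$. So the Arzelà–Ascoli theorem applies. The limit solves the same equation wherever it is not at a critical point. ∎

**Lemma 1.3.** *Let $W,W'$ be manifolds with corners, $W$ compact, and let $\varphi:\partial W\to\partial W'$ be continuous and injective. Suppose that at each $w\in\partial W$ and at $\varphi(w)$ there are centered charts, with the same model $\mathbb R^m\times[0,\infty[^k$, in which $\varphi$ is a local diffeomorphism of each facet to itself. Then $\varphi$ extends to a diffeomorphism of a neighborhood of $\partial W$ onto an open subset of $W'$.*

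*Proof.* If $k=1$, a local extension is $(s,\rho)\mapsto\varphi(s,0)+(0,\rho)$. If $k\ge2$, take $\sum_{I\ne\emptyset}(-1)^{|I|+1}\varphi\circ\mathrm{pr}_I$, where $\mathrm{pr}_I$ sets the corner coordinates indexed by $I$ equal to zero. Both extensions preserve the facets and have invertible differential.

These properties survive convex combinations in a corner chart of $W'$. Indeed, $\varphi$ determines the differential at a boundary point, except that in codimension one the image of an inward vector is only required to point inward. We can therefore patch the extensions one chart at a time. The result is a local diffeomorphism along $\partial W$ and is injective on $\partial W$. Hence it is injective on a neighborhood. ∎

**Lemma 1.4** (cf. [AM1, Lemma 3.3]). *Let $X$ be gradient-like and equal to $-\mathrm{grad}_{g_0}f$ near $\mathrm{crit}(f)$. Suppose that for some $\kappa$, in the norm of $g_0$,*
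$$|X|\le\kappa|\mathrm{grad}_{g_0}f|,\qquad -Xf\ge\kappa^{-1}|\mathrm{grad}_{g_0}f|^2.\tag{1}$$
*Then $X=-\mathrm{grad}_gf$ for a structure $g$ equivalent to $g_0$, which equals $g_0$ wherever $X=-\mathrm{grad}_{g_0}f$.*

*Proof.* Off the critical set, put
$$g(v,w)=g_0(v,w)-\frac{g_0(v,X)\,g_0(w,X)}{g_0(X,X)}-\frac{df(v)\,df(w)}{Xf}.$$
Then $g(X,\cdot)=-df$, and $g=g_0$ where $X=-\mathrm{grad}_{g_0}f$. The forms $g$ and $g_0$ differ only on the span of $X$ and $\mathrm{grad}_{g_0}f$. There (1) confines $g$ to a compact family of positive definite forms. ∎

## 2. Preliminary lemmata

We use two classical theorems. Every Hilbert manifold is diffeomorphic to an open subset of $H$ [EE], and $GL(H)$ is contractible [Ku].

**Lemma 2.1.** *Let $Z$ be a compact manifold with corners, $C\subset Z$ closed, and $\mathcal S$ the linear span of a compact subset of an infinite dimensional Hilbert space. There are arbitrarily $C^1$-small smooth maps $\eta$ from $Z$ to a finite dimensional subspace, vanishing to first order on $C$, with the following property. For every smooth $\lambda>0$, the map $\lambda\eta$, taken modulo $\mathcal S$, is a nowhere vanishing injective immersion of $Z\setminus C$.*

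*Proof.* The subspace $\mathcal S$ is $\sigma$-compact, so it has infinite algebraic codimension by Baire's theorem. Let $\iota:Z\to\mathbb R^m$ be an embedding, and let $\chi\ge0$ be smooth and vanish to infinite order on $C$ and nowhere else. Take $\eta=\chi\,(v_0+\sum\iota_iv_i)$, with small vectors $v_0,\dots,v_m$ that are linearly independent modulo $\mathcal S$. ∎

We say that $X$ *carries* a representation $\Psi$ on a pair $(x,y)$ if $\Psi$ maps $\mathcal C(x,y)$ diffeomorphically onto an open subset of $\mathcal M_X(x,y)$ consisting of regular elements. The *factors* of $(x,z)$ are the pairs $(x,y)$ and $(y,z)$ with $\mathcal C(x,y)\times\mathcal C(y,z)\ne\emptyset$. Their morphism spaces have smaller dimension than $\mathcal C(x,z)$.

**Proposition 2.2.** *Let $X$ be standard at all critical points, and let it carry $\Psi$ on a finite set $\mathcal P$ of pairs. Suppose that $\mathcal P$ contains the factors of its elements and those of a pair $(x,z)\notin\mathcal P$. Then $X$ and $\Psi$ can be changed so that $X$ carries $\Psi$ on $\mathcal P\cup\{(x,z)\}$.*

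*The change of $\Psi$ is a homotopy of representations, stationary on $\mathcal P$. The change of $X$ is bounded, preserves $Xf$, and is supported in an arbitrarily small neighborhood of a compact set of regular points of $f$.*

*Proof.* We deform $\Psi$ on $\mathcal C(x,z)$, keeping its boundary fixed. Such a deformation extends to the remaining pairs by induction on dimension: on the boundary it is dictated by composition, and the boundary has the homotopy extension property.

*Step 1: a neighborhood of the boundary.* By Lemmas 1.1 and 1.3, $\Psi|_{\partial\mathcal C(x,z)}$ extends to a diffeomorphism $\Phi_0$ from a neighborhood of the boundary onto an open set of regular elements of $\mathcal M_X(x,z)$. The maps $\Psi$ and $\Phi_0$ agree on the boundary. Using a topological collar, we deform $\Psi$ so that they agree near it.

Choose a compact codimension zero submanifold with boundary $W$ in the interior of $\mathcal C(x,z)$, and a closed collar $W_0$ of $\partial W$ in $W$. Do this so that $\Psi=\Phi_0$ near $W_0$ and outside $W$. We shall shrink $W_0$ when needed. Let $K'$ be the compact set swept out by the broken lines of the pairs in $\mathcal P$ and by the $\Phi_0(w)$ with $w\notin\mathrm{int}\,W$.

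*Step 2: the ends.* Near $x$, a path of $P(x,z)$ has the form $(|p|a^-,q)$, where $|p|^2=|q|^2+2(f(x)-t)$. It is thus described by two continuous functions $a^-(t)\in S$ and $q(t)\in E$, subject only to $q\to0$ as $t\to f(x)$.

For $w\in W$ and $t$ near $f(x)$, deform $q$ to $0$ and $a^-$ to a function of $w$ alone. Then approximate $a^-:W\to S$ by a smooth map. Nothing has to be changed near $W_0$, where the paths are already rays and $a^-$ is an embedding.

Now replace $a^-$ by $(a^-+\eta)/|a^-+\eta|$, with $\eta$ given by Lemma 2.1. Here $C=W_0$, and $\mathcal S$ contains the values of $a^-$, those of its differential, and the $p$-components of the points of $K'$ near $x$. The new map is an embedding, and for $w\in\mathrm{int}\,W$ the corresponding ray misses $K'$ except at $x$. These small changes of $a^-$ are absorbed by a homotopy at slightly lower levels. We proceed in the same way at $z$.

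We obtain an interval $I=[c_2,c_1]\subset\,]f(z),f(x)[$ such that the paths follow orbits of $X$ outside $I$ and on a closed neighborhood $I_0$ of $\partial I$ in $I$. Set
$$\Gamma(w,t)=\Psi(w)(t),\qquad C=(W_0\times I)\cup(W\times I_0).$$
Then $\Gamma$ is smooth near $C$ and is an injective immersion along $C$. It maps $C$ to regular points of $f$, and maps the points of $C$ with $w\notin\partial W$ outside $K'$.

*Step 3: the middle.* First we push $\Gamma(W\times I)$ off each of the finitely many critical points $y$ that it contains. In the chart at $y$, choose a unit vector $e\in E$ outside the span of the $p$- and $q$-components of the points of $\Gamma(W\times I)$ close to $y$. For $s>0$, replace each component $v$ by
$$\sqrt{|v|^2+s^2}\,\frac{v+se}{|v+se|}.$$
This preserves $\mathfrak q$ and extends continuously by the identity to $s=0$. We take for $s$ a small cut-off function of $(w,t)$, positive on $\Gamma^{-1}(y)$ and zero near $C$.

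Now regard $M$ as an open subset of $H$. Near the compact set $\Gamma(W\times I)$, patch constant vectors into a field with values in a finite dimensional subspace, along which $f$ increases strictly. Let $\pi(u,t)$ be the point at level $t$ on its orbit through $u$.

Approximate $\Gamma$ by a smooth map $\Gamma_1$ equal to $\Gamma$ near $C$. Then replace $\Gamma$ by $\pi(\Gamma_1+\eta,t)$, with $\eta$ given by Lemma 2.1. Here $\mathcal S$ contains $K'$, the values of the above field, and the values of $\Gamma_1$ and $D\Gamma_1$. Modulo $\mathcal S$, the new map equals $\eta$. So it is an embedding, and it sends $\mathrm{int}\,W\times I$ outside $K'$. Linear interpolation followed by $\pi$ joins it to the old map, preserving levels and keeping $C$ fixed. Let $\Sigma$ be its image.

*Step 4: the vector field.* By Kuiper's theorem the normal bundle of $\Sigma$ is trivial. Choose tubular coordinates $(w,t,v)$, $v\in H$, in which $f=t$. Along $C$, the field $X/(Xf)$ equals $\partial_t$, and it induces a linear equation $v'=B(w,t)v$ on the normal bundle.

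Let $U^u_w$ be the image in the normal space of $TW^u(x)$ at $(w,c_1)$. Let $U^s_w$ be that of $TW^s(z)$ at $(w,c_2)$. Both have infinite dimension and codimension. We want to extend $B$ from a neighborhood of $\partial(W\times I)$ so that its evolution operator $G_w$, from $c_1$ to $c_2$, satisfies
$$G_wU^u_w\oplus U^s_w=H\qquad\text{for all }w\in W.\tag{2}$$
This already holds on $W_0$, because $\Phi_0$ is a diffeomorphism onto an open set of regular lines.

The invertible operators satisfying (2) are the invertible block matrices
$$U^u_w\oplus(U^u_w)^\perp\to(U^s_w)^\perp\oplus U^s_w$$
with invertible upper left block. By the Schur complement decomposition and Kuiper's theorem, they form a contractible set. Hence $G_w$ extends smoothly from a neighborhood of $\partial W$ to $W$, subject to (2).

Define $G(w,t)$ near $\partial W\times I$ and near $t=c_1$ as the given evolution operator starting at $c_1$. Near $t=c_2$, define it as $G_w$ followed by the given evolution operator starting at $c_2$. These definitions agree on the overlaps. By Kuiper's theorem, $G$ extends from a neighborhood of the boundary to a smooth map $W\times I\to GL(H)$. Set $B=\partial_tG\,G^{-1}$.

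Finally, replace $X$ by
$$(1-\chi)X+\chi\,(Xf)\big(\partial_t+B(w,t)v\,\partial_v\big).$$
The cut-off $\chi$ is supported in a thin tube around a compact part of the interior of $\Sigma$, away from $K'$. It equals $1$ on $\Sigma$ outside a neighborhood of $\partial\Sigma$ on which the old and new data agree.

The paths $\Psi(w)$, $w\in W$, are now lines. By (2) they are regular, and $TW^u(x)\cap TW^s(z)=T\Sigma$ along $\Sigma$. So $\Psi$ is an injective local diffeomorphism from $\mathcal C(x,z)$ to $\mathcal M_X(x,z)$. Nothing has changed near $K'$. ∎

The next lemma adapts the Lyapunov functions of Wilson and Yorke [WY].

**Lemma 2.3.** *Let $X$ be gradient-like on an open set $M\subset H$, and let $V\subset M$ be closed. Let $\hat K\subset V$ be an invariant set containing $\mathrm{crit}(f)$ and every orbit contained in $V$. Then there is $Q\in C^1(M)$ with $Q=0$ on $\hat K$ and $XQ>0$ on $V\setminus\hat K$.*

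*Proof.* Let $\phi_t$ be the flow and $u\in V\setminus\hat K$. Then $\phi_T(u)\notin V$ for some $T$; suppose first that $T>0$.

For a small $\eta>0$ and a small ball $\Delta$ around $u$ in its level set, the points $\phi_t(v)$, with $v\in\Delta$ and $-\eta<t<T+\eta$, form a flow box. We may assume that they lie outside $V$ for $t\ge T$. In particular the box misses $\hat K$.

Set $Q_u(\phi_t(v))=\chi(v)\beta(t)$. Here $\chi\ge0$ is a bump function with $\chi(u)=1$. The function $\beta$ has compact support in $]-\eta,T+\eta[$, with $\beta'\ge0$ for $t\le T$ and $\beta'(0)>0$. If $\chi$ has small support, $Q_u$ extends by zero to a function with finite $C^1$ norm. It vanishes on $\hat K$, and $XQ_u\ge0$ on $V$, with strict inequality at $u$. If $T<0$, reverse time and change the sign.

Countably many of the open sets $\{XQ_u>0\}$ cover $V\setminus\hat K$. Sum the corresponding functions with sufficiently small positive coefficients. ∎

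## 3. Proof of Theorem A

The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. Let $\Psi$ be a representation, $Z$ the compact set swept out by its paths, and $\mathcal A=Z\cap\mathrm{crit}(f)$, which is finite.

### Coordinates

Write $E=\bigoplus_{j\ge0}E_j$, with each $E_j$ infinite dimensional. Let $\pi_ju=(p_j,q_j)$ be the projection of $u\in H$ to $E_j\times E_j$.

Let $A_x$ be the $g_0$-Hessian at a critical point $x$. If $x\in\mathcal A$, replace the inner product at $x$ by $g_0(|A_x|\cdot,\cdot)$. If $x\notin\mathcal A$, choose $\mu>0$ such that the spectral subspace of $[\mu,2\mu]$ is infinite dimensional, and on this subspace use the inner product $g_0(A_x\cdot,\cdot)/\mu$. Do the same on the negative side.

In both cases, the new Hessian has a positive and a negative eigenvalue of infinite multiplicity. So there is an isometry $T_xM\to H$, for the new inner product, which carries it to an operator $A(x)$ with
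$$\pi_jA(x)u=(-\mu_x^-p_j,\ \mu_x^+q_j)\quad(j\ge1),\qquad \mu^\pm_x>0,\tag{3}$$
and with $A(x)=-J$ for $x\in\mathcal A$.

A linear automorphism of $H$, or a Morse chart tangent to the identity, agrees near $0$ with a diffeomorphism supported in an arbitrarily small ball [AM1, Lemmas 2.1 and 2.2]. Together with [EE], this allows us to assume that $M\subset H$ is open, that the above isometries are the identity, and that
$$f(x+u)=f(x)+\tfrac12\langle A(x)u,u\rangle$$
near each critical point $x$. Outside the finite set $\mathcal A$, the inner products were changed by a factor of at most $2$. After replacing $g_0$ by an equivalent structure, we may therefore assume that $g_0$ is Euclidean near each critical point.

Let $D\subset E$ be a dense subspace of countable algebraic dimension. We take it invariant under the projections onto the $E_j$, and containing both components of every critical point. Put $D_j=D\cap E_j$, a proper subspace of $E_j$.

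Call a vector field $X$ *tame* if, for every $j\ge1$,
$$\pi_jX(u)=\Delta_j(u)\pi_ju+b_j(u).\tag{4}$$
Here $\Delta_j$ is a smooth diagonal real $2\times2$ matrix, and $b_j$ locally takes values in a finite dimensional subspace of $D_j\times D_j$. Tame fields can be patched by partitions of unity. Constant fields with values in $D\times D$ are tame, and by (3) so are the fields $-A(x)(u-x)$.

### A tame field carrying the category

We first move $\Psi$ into a subspace. Choose $r$ such that the balls $B_{2r}(x)$, $x\in\mathcal A$, are disjoint Morse charts. Near $Z\setminus\bigcup B_{r/2}(x)$, choose a field $\zeta_0$ with $\zeta_0f>0$ and with values in a finite dimensional subspace of $D\times D$.

Let $F\subset D$ be a large finite dimensional subspace, such that $F\times F$ contains $\mathcal A$ and the values of $\zeta_0$. Let $P_F$ be the orthogonal projection onto $F$, and $e\in E_0\cap F^\perp$ a unit vector. Let $\omega_s$ be a contraction of the unit sphere of $F^\perp$ to $e$, with $\omega_0=\mathrm{id}$. Apply to both components of a point of $Z$ the continuous deformation
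$$v\mapsto P_Fv+|v-P_Fv|\;\omega_s\!\left(\frac{v-P_Fv}{|v-P_Fv|}\right).$$

This deformation preserves each ball $B_r(x)$ and the value of $f$ on it. It moves the points of $Z$ arbitrarily little when $F$ is large. So outside these balls we can restore the value of $f$ by the flow of $\zeta_0$.

We obtain a homotopy from $\Psi$ to a representation with values in
$$H'=(E_0+F)\times(E_0+F).$$
Its paths have a neighborhood $N\subset M\cap H'$ on which the critical points of $f|_N$ are exactly those of $\mathcal A$, with the same kind of Morse charts.

Start with any gradient-like field on $N$ that is standard in these charts. Apply Proposition 2.2 to the pairs with $\mathcal C(x,y)\neq\emptyset$, in order of increasing dimension. We obtain a field $Y$ on $N$ which carries a representation $\Phi$, homotopic to $\Psi$, on all pairs. Let $K$ be the compact set consisting of $\mathcal A$ and of the paths of $\Phi$.

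Let $\Pi$ be the orthogonal projection onto $H'$. The field
$$X_K(u)=Y(\Pi u)+J(u-\Pi u)$$
is tame, and it equals $-\mathrm{grad}_{g_0}f$ near $\mathcal A$. By compactness it satisfies (1) near $K$, for some $\kappa$. Its lines lie in $H'$, and it carries $\Phi$, because the added directions are linear and hyperbolic.

The conditions (1) are convex. We patch $X_K$ with the fields $-A(x)(u-x)$ near the other critical points, and with constant fields in $D\times D$ that approximate $-\mathrm{grad}_{g_0}f$ elsewhere. The result is a tame field $X_0$ on $M$ satisfying (1). It equals $X_K$ near $K$, and $-\mathrm{grad}_{g_0}f$ near $\mathrm{crit}(f)$.

### Isolation

Set $\hat K=K\cup\mathrm{crit}(f)$. We claim that, for small $\delta$, every orbit of $X_0$ contained in the closed $\delta$-neighborhood of $K$ lies in $K$.

On this neighborhood $X_0$ and $f$ are bounded, and $|X_0f|$ is bounded away from zero outside any neighborhood of $\mathcal A$. So such an orbit is complete and converges to points of $\mathcal A$ at both ends.

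If the claim failed for a sequence $\delta\to0$, Lemma 1.2 would give lines not contained in $K$ that converge to a broken line in $K$. Each piece of the limit is the image under $\Phi$ of a morphism, hence so is the limit. This contradicts the openness of the image of $\Phi$.

Let $V$ be the union of this neighborhood and of small closed balls around the other critical points, all disjoint and forming a locally finite family. Lemma 2.3 gives a function $Q$ for $X_0$, $V$ and $\hat K$. The closed set $\Omega=M\setminus\mathrm{int}\,V$ is disjoint from $\hat K$.

### Removing the other lines

Off the critical set, let $\xi_0=X_0/(-X_0f)$. It is tame, and $\Delta_j$ will denote its matrices in (4). Let $\zeta$ be a field with $\zeta f=-1$ which locally takes values in finite dimensional subspaces of $D\times D$.

Choose a continuous function $\varepsilon>0$ on $M\setminus\hat K$ with the following property. If $|v|\le\varepsilon(u)$ and $v'=v+df(u)[v]\,\zeta(u)$, then
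$$|v'|\le1,\qquad |v'|_{g_0}\le|\xi_0(u)|_{g_0},\qquad dQ(u)[\xi_0(u)+v']>0\ \text{ if }u\in V.\tag{5}$$

Cover $\Omega$ by a sequence of balls $B_{r_i/2}(u_i)$ such that $B_{2r_i}(u_i)\subset M\setminus\hat K$, and $f$, $\xi_0$, $1/\varepsilon$ are bounded on $B_{2r_i}(u_i)$. The sets
$$\Omega\cap\overline{B_{r_i}(u_i)}\setminus\bigcup_{k<i}B_{r_k}(u_k)$$
cover $\Omega$. Their neighborhoods of radius $\min(1/i,r_1/4,\dots,r_i/4)$ form a locally finite family in $M$. Cut each of these sets into finitely many pieces on which $f$ varies very little, and renumber.

We obtain sets $\Omega_j$, $j\ge1$, covering $\Omega$, bounded intervals $I_j$, and smooth functions $\chi_j:M\to[0,1]$ with these properties:

- The supports of the $\chi_j$ are locally finite and disjoint from $\hat K$, and $1/\varepsilon$ is bounded on each of them.
- If $\xi f=-1$ and $|\xi-\xi_0|\le1$, then every orbit of $\xi$ meeting $\Omega_j$ subsequently crosses the whole slab $f^{-1}(I_j)$ inside $\{\chi_j=1\}$.

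For the second property, take $\chi_j=1$ on the neighborhood of $\Omega_j$ of half the above radius, and $I_j$ short and just below $f(\Omega_j)$. The speed of the orbit is bounded there, so it has no time to leave.

Let $\vartheta_j\ge0$ be smooth, supported in the interior of $I_j$, with integral $\pi/2$. Put $R(p,q)=(-q,p)$ and
$$T_j(u)=\chi_j(u)\Big[\big(\vartheta_j(f(u))R-\Delta_j(u)\big)\pi_j\big(u-\psi_j(u)\big)+\vartheta_j(f(u))\,(d_j,0)\Big].$$
Here $d_j\in E_j\setminus D_j$. The map $\psi_j$ is obtained by patching constant maps with values in $D\times D$, and approximates the identity as finely as we wish. We choose $d_j$ and $\psi_j$ so that $|T_j|\le2^{-j}\varepsilon$. Finally, set
$$T=\sum_jT_j,\qquad \xi=\xi_0+T+df[T]\,\zeta,\qquad X=(-X_0f)\,\xi.$$

Then $\xi f=-1$, and $X=X_0$ near $\hat K$. By (5), $X$ satisfies (1) with a larger constant. We show that all its lines lie in $K$.

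Consider first a line contained in $V$ and not in $K$. By (5), $Q$ increases strictly along it. This is impossible, because $Q$ tends to zero at both ends.

Consider now a line that leaves $V$. It meets some $\Omega_j$. Choose a linear functional $\lambda:E_j\to\mathbb R$, necessarily discontinuous if $D_j$ is dense, with $\lambda|_{D_j}=0$ and $\lambda(d_j)=1$. Parametrize the line as an orbit of $\xi$. The other fields $T_i$ have no $\pi_j$-component, so $w=\pi_ju$ solves
$$w'=\big[(1-\chi_j)\Delta_j+\chi_j\vartheta_jR\big]w+\chi_j\vartheta_j\,(d_j,0)+b(t).$$
On compact time intervals, $b$ takes values in a finite dimensional subspace of $D_j\times D_j$. The linear part is a real $2\times2$ matrix. Hence on such intervals $w$ remains in a finite dimensional space, on which $\lambda$ is continuous. It follows that $(\alpha,\beta)=(\lambda(p_j),\lambda(q_j))$ solves the same equation, with $b$ replaced by $0$ and $d_j$ by $1$.

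Outside the slab $f^{-1}(I_j)$, this system is diagonal and homogeneous. Near the initial critical point $x$, by (3), the coordinate $q_j$ is constant and equal to that of $x$, which lies in $D_j$. So $\beta=0$ when the line enters the slab. Symmetrically, $\alpha=0$ when it leaves the slab.

Inside the slab $\chi_j=1$. In terms of $\theta=\int\vartheta_j\in[0,\pi/2]$, the system reads $\alpha'=1-\beta$, $\beta'=\alpha$. Its solution with $\beta(0)=0$ is
$$\alpha(\theta)=\alpha(0)\cos\theta+\sin\theta.$$
Thus $\alpha(\pi/2)=1$, a contradiction.

Therefore the broken lines of $X$ are exactly the paths of $\Phi$, and they are regular. By Lemma 1.4, $X$ is the negative gradient of $f$ for a structure equivalent to $g_0$ and Euclidean near $\mathcal A$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $h$ be a Morse function on a connected Hilbert manifold $N$, with all indices and co-indices infinite. Call a Riemannian structure *admissible* if it is complete, Euclidean in a Morse chart at each critical point, and $h$ satisfies the Palais–Smale condition for it. Then each strip $h^{-1}([a,b])$ contains finitely many critical points, and on the strip the gradient is bounded away from zero outside any neighborhood of them.

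Under our hypotheses $f$ has an admissible structure. It suffices to modify the given one in disjoint balls around the critical points, with summable diameters.

**Lemma 4.1.** *If $h$ has an admissible structure, there is a continuous map $\Theta:N\times\mathbb R\to N$ with $h(\Theta(u,t))=t$ and $\Theta(u,h(u))=u$. In particular, $h$ is a fibration, and every level set is a deformation retract of $N$.*

*Proof.* By composing along a subdivision of $\mathbb R$, it is enough to define $\Theta$ when $h(u)$ and $t$ lie in a small interval around a given value $c$.

The sphere $S$ is an absolute retract [Du]. So $(v,0)\mapsto v/|v|$ extends to a continuous map $\omega:(E\times[0,\infty[)\setminus\{(0,0)\}\to S$. The expression $v^s=\sqrt{|v|^2+2s}\,\omega(v,s)$ is continuous on $E\times[0,\infty[$, and $v^0=v$.

In a Morse chart at level $c$, the moves $(p,q)\mapsto(p,q^s)$ and $(p,q)\mapsto(p^s,q)$ raise and lower $h$ by $s$, and do not decrease the norm. Let $\chi$ be a cut-off equal to $1$ on the balls of radius $r$ in these charts. First change the level by $\chi(u)(t-h(u))$, using these moves. Then reach level $t$ along the gradient flow.

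The second operation is needed only outside the balls of radius $r$. If the interval is short, it cannot enter the balls of radius $r/2$, and it is defined by completeness. ∎

We can now construct a representation of any flow category $\mathcal C$. Choose a curve $\alpha:\mathbb R\to M$ with $\alpha(s_x)=x$ for all critical points $x$. By induction on dimension and Tietze's theorem, we can assign to each $w\in\mathcal C(x,y)$ a path $\sigma_w:[f(y),f(x)]\to\mathbb R$ from $s_y$ to $s_x$, continuously and compatibly with composition. Set
$$\Psi(w)(t)=\Theta\big(\alpha(\sigma_w(t)),t\big).$$

We need two further results on Hilbert manifolds.

- Homotopy equivalent Hilbert manifolds are diffeomorphic [BK], [EE].
- Let $A$ and $L$ be Hilbert manifolds, and let $i_0,i_1:A\times E\to L$ be homotopic open embeddings, which are closed on the product of $A$ with each closed ball. Then a smooth isotopy of $L$, starting at the identity, carries $i_0$ to $i_1$ on the product of $A$ with the closed unit ball. This combines the ambient isotopy theorems for closed embeddings of infinite codimension and for their closed tubular neighborhoods; see [BK, §4], [El] and [Bu].

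**Lemma 4.2.** *Let $(N,h)$ and $(N',h')$ have admissible structures, with $N$ homotopy equivalent to $N'$. Then every level-preserving bijection between their critical sets extends to a diffeomorphism $\psi:N\to N'$ with $h'\circ\psi=h$.*

*Proof.* By Lemma 4.1, the level sets at a regular value are connected and homotopy equivalent, hence diffeomorphic. We extend a diffeomorphism between them upwards; the downward extension is symmetric. Over intervals of regular values we use the gradient flows, parametrized by level.

Let $c$ be the next critical value, and let $\epsilon$ be small. On the level $c-\epsilon/2$, each Morse chart at level $c$ contains the tube
$$\big\{(\sqrt{\epsilon+|q|^2}\,a^-,q):\ a^-\in S,\ |q|<2\sqrt\epsilon\big\}.$$
Since $S$ is contractible and the levels are connected, the tubes of $N'$ are homotopic to the images of the corresponding tubes of $N$. We insert an isotopy just below this level. It makes $\psi$ the identity, in the Morse charts, on the parts of the tubes where $|q|\le\sqrt\epsilon$.

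Extend $\psi$ up to the level $c+\epsilon/2$ by the flows, along the orbits that cross the strip. In the charts, this extension is the identity near the set $\{|p||q|=0\}$. So it extends smoothly over that set, which contains all the remaining orbits. ∎

If $f$ has finitely many critical values, Theorem B now follows from Theorem A. Otherwise, choose compact intervals $I_0\subset I_1\subset\cdots$ with regular end points, which exhaust the critical values. We require that $I_0$ contain no critical value, and that $I_{n+1}$ be obtained by moving one end of $I_n$ past exactly one critical value. The intervals $I_{n+1}\setminus I_n$ eventually leave every bounded set.

Set $N_n=M\times H^n$ and $h_n=f\oplus\mathfrak q\oplus\dots\oplus\mathfrak q$, and identify $N_n$ with $N_n\times\{0\}\subset N_{n+1}$. All the $h_n$ have the same critical points. We construct admissible structures $g_n$ for $h_n$, and representations $\Psi_n$ of $\mathcal C$ in $N_n$, with two properties.

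**(a)** For pairs with values in $I_n$, the field $-\mathrm{grad}_{g_n}h_n$ carries $\Psi_n$ and has no other lines.

**(b)** Every almost connecting sequence of segments, whose limiting critical points have values in $I_n$, has a subsequence with relatively compact union.

For $n=0$ both conditions are empty. For the inductive step, we may assume by symmetry that the new critical value $c$ lies above $b=\max I_n$.

### First step: the new lines

Apply Proposition 2.2 to the pairs $(x,z)$ with $f(x)=c$ and $f(z)\in I_n$, in order of increasing dimension. We must change the field only at levels in $]b,c[$. For this it suffices to replace the treatment of the lower end in Step 2, so that $c_2=b$.

Fix $b'$ slightly larger than $b$. Let $\mathcal B$ be the space of level-parametrized paths on $[f(z),b']$ with end point $z$. It is contractible: follow $\gamma$ up to level $s$, continue by $\Theta(\gamma(s),\cdot)$, and let $s$ decrease to $f(z)$.

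Let $\mathcal B'\subset\mathcal B$ consist of the unbroken orbits. A backward orbit from the stable sphere of $z$ either reaches level $b'$ or converges to a critical point with value in $I_n$. So, by (a), $\mathcal B'$ is the complement of a compact set in that sphere. By general position it is weakly contractible.

Hence the lower parts of the paths $\Psi_n(w)$, $w\in W$, can be deformed into $\mathcal B'$, keeping a neighborhood of $W_0$ fixed. As before, Lemma 2.1 then makes the resulting map to the stable sphere an embedding which avoids $K'$ on $\mathrm{int}\,W$. Since $h_n$ is a fibration, this deformation extends to the whole paths, keeping their upper ends and $W_0$ fixed. Steps 3 and 4 apply without change.

We obtain a field $Y$ on $N_n$ which carries a representation $\Psi_{n+1}$ on all pairs with values in $I_{n+1}$. By Lemma 1.4, it is the negative gradient for a structure equivalent to $g_n$.

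We multiply this structure by a conformal factor, which does not affect the orbits. The factor is a large multiple of $|\mathrm{grad}\,h_n|^2$ over a compact interval $I'\subset\,]b,c[$ containing all the changes, and is interpolated to $1$ within $]b,c[$. The result is an admissible structure $g'\ge g_n$ for which $|\mathrm{grad}\,h_n|$ is constant on $h_n^{-1}(I')$. We still denote its negative gradient by $Y$.

### Second step: compactness near the new lines

Let $\mathcal K$ be the compact set of the broken lines given by $\Psi_{n+1}$ on pairs with values in $I_{n+1}$. Let $K\subset N_n$ be their union, and let $L$ be a level set of $h_n$ over the interior of $I'$. In this step and the next, limiting critical points have values in $I_{n+1}$.

*Claim. There is a neighborhood $O$ of $K\cap L$ in $L$ such that every almost connecting sequence of segments crossing $O$ has a subsequence converging to an element of $\mathcal K$.*

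Suppose first that the crossing points converge to a point of $K\cap L$. This point lies on a line of $\mathcal K$ from some $x$ at level $c$ to some $y$. By continuous dependence and the form of the flow in the Morse charts, an initial part of the segments converges to this line. The remaining parts form an almost connecting sequence below level $b$. By (b), Lemma 1.2 and (a), a subsequence of them converges to an element of $\mathcal K$ or to the constant $y$. So the conclusion holds in this case.

By Lemma 1.1(ii) and the compactness of $\mathcal K$, there is $\delta>0$ such that the conclusion also holds for almost connecting sequences that are $\delta$-close to $\mathcal K$.

If the Claim were false, for each $m$ we could therefore find a segment which is not $\delta$-close to $\mathcal K$, crosses $L$ within $1/m$ of $K\cap L$, and has both ends within $1/m$ of critical points. A subsequence of these segments contradicts the first case.

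### Third step: removing the other lines

Choose $\eta>0$ such that the flow of $Y$ keeps $L$ inside $h_n^{-1}(I')$ for time $\eta$. We construct a bounded time-dependent field $Z_\tau$ on $H$, with bounded support and vanishing for $\tau$ near $0$ and $\eta$, such that
$$\text{the time-}\eta\text{ map of }J+Z_\tau\text{ sends }\{|q|\le\tfrac14\}\text{ into }\{|p|\ge\tfrac14\}.\tag{6}$$

By Bessaga's theorem [Be], there is a smooth nowhere vanishing map $E\to E$ equal to the identity outside a small ball. Rescaling its values gives a smooth map $v$ with $v(q)=q$ for $|q|\ge1$, and $\frac12\le|v(q)|\le1$ for $|q|\le1$.

Follow the field $(0,p)$ for unit time, and then the field $(v(q)-q,0)$ for unit time. Cut off both fields outside the ball of radius $10$. Let $|q|\le\frac14$. If $|p|\le3$, the final first component is $v(p+q)-q$, whose norm is at least $\frac14$. If $|p|\ge3$, the first component changes by at most $2$. Reparametrizing this isotopy on $[0,\eta]$ and conjugating its generator by $e^{\tau J}$ gives (6).

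The rescaled field $Z^\epsilon_\tau(w)=\epsilon Z_\tau(w/\epsilon)$ satisfies (6) with $\epsilon/4$ in place of $1/4$. Its size and its support are $O(\epsilon)$.

Let $\chi:L\to[0,1]$ be smooth, equal to $0$ near $K\cap L$ and to $1$ outside $O$. On $N_{n+1}=N_n\times H$ consider the field
$$(m,w)\mapsto\big(Y(m),\ Jw+\chi(\ell)Z^\epsilon_\tau(w)\big).\tag{7}$$
The last term is present when $m$ is the image of $\ell\in L$ under the flow at time $\tau\in[0,\eta]$, and is zero otherwise.

For small $\epsilon$, Lemma 1.4 makes (7) the negative gradient of $h_{n+1}$ for a structure equivalent to the product of $g'$ and the flat structure. The two structures differ only over a compact subinterval of $]b,c[$. Multiply the new one by a function of $h_{n+1}$, equal to $1$ outside $]b,c[$, so that it dominates the product. This defines $g_{n+1}$, which is admissible and has the orbits of (7).

Consider an almost connecting sequence of segments of (7). Their projections to $N_n$ are almost connecting for $Y$, and $w\to0$ at both ends. Outside the slab where $Z^\epsilon$ acts, $|q|$ decreases and $|p|$ increases. So, if the projections cross $L$, then $q\to0$ at the entrance of the slab and $p\to0$ at its exit. By (6), the crossing points eventually lie in $O$. By the Claim, a subsequence of the projections converges to an element of $\mathcal K$. Along this subsequence $\chi$ is eventually zero, so $w\to0$ uniformly.

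If the projections do not cross $L$, again $w\to0$ uniformly. In this case either (b) applies to them, or they shrink to a critical point at level $c$.

This proves (b) for $n+1$. Applied to a constant sequence, the same argument and (a) show that every line between critical points with values in $I_{n+1}$ lies in $K\times\{0\}$. Near that set, (7) is the product of $Y$ and $J$. So (a) holds for $n+1$ as well.

### The limit

Let $N_\infty=M\times\ell^2(H)$ and $h_\infty=f+\sum_i\mathfrak q(w_i)$. Extend each $g_n$ to $N_\infty$ by the flat structure, and regard each $h_n$ as a function on $N_\infty$.

The structure $g_{n+1}$ is obtained from $g_n$ by two modifications. Each is made on a factor $N_k$, with $k=n$ or $n+1$, and only where $h_k\in I_{n+1}\setminus I_n$. Near any point of $N_\infty$, the functions $h_k$ are bounded uniformly in $k$. Hence the sequence $g_n$ is locally eventually constant, and it has a smooth limit $g_\infty$. The limit dominates the first term of the sequence, so it is complete.

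Let $(u_i)$ be a Palais–Smale sequence for $g_\infty$. Let the last modification affecting $u_i$ be made on $N_{k_i}$, with $k_i=0$ if there is none. At $u_i$, the structure is a product which is flat in the coordinates beyond $k_i$. These coordinates therefore tend to zero, and $h_{k_i}(u_i)$ is bounded. Since the intervals $I_{n+1}\setminus I_n$ leave every bounded set, the $k_i$ are bounded. So a subsequence of $(u_i)$ is a Palais–Smale sequence for a single admissible product structure, and has a convergent subsequence. Thus $g_\infty$ is admissible.

Every compact set has a neighborhood on which $g_\infty=g_n$ for all large $n$. On each pair, $\Psi_n$ is eventually independent of $n$. It follows from (a) that $g_\infty$ realizes $\mathcal C$ for $h_\infty$.

Finally, Lemma 4.2 gives a diffeomorphism $M\to N_\infty$ which carries $f$ to $h_\infty$ and fixes the critical points. The pull-back of $g_\infty$ has all the required properties. ∎

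## 5. The corollary and two counterexamples

*Proof of the Corollary.* Put $d_i=a(x_i)-a(y_i)\ge1$, and let $\mathbb D^d$ be the closed $d$-dimensional disc. Define $\mathcal C(x,z)$ as the disjoint union of the products
$$\mathbb D^{d_{i_1}}\times\dots\times\mathbb D^{d_{i_{k-1}}}\times\partial\mathbb D^{d_{i_k}},$$
taken over all chains $x=x_{i_1},\ y_{i_1}=x_{i_2},\ \dots,\ y_{i_k}=z$. Composition is induced by the inclusions $\partial\mathbb D^d\subset\mathbb D^d$.

This is a finite flow category, and $\dim\mathcal C(x,z)=a(x)-a(z)-1$ whenever the space is non-empty. Fix a path in each $P(x_i,y_i)$, and send each product to the concatenation of the corresponding paths. This is a representation, so Theorem A applies. ∎

For the examples, let $M=\mathbb R\times H$ with the Euclidean structure $g_0$. Let $f(s,w)=h(s)+\mathfrak q(w)$, where $h$ is a Morse function tending to $+\infty$ at both ends. Then $f$ satisfies the hypotheses of Theorem B.

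**Equivalence fails for infinite categories.** Choose $h$ with disjoint pairs of local maxima $s_n<s_n'$ such that $h(s_n)-h(s_n')=1/n$, and such that $h$ falls below $h(s_n')-1$ between them. Put $x_n=(s_n,0)$ and $y_n=(s_n',0)$.

If $c^{-1}g_0\le g\le c\,g_0$, a $g$-gradient line $\gamma=(s,w)$ from $x_n$ to $y_n$ satisfies
$$\frac1n=\int|df|_g\,|\gamma'|_g\ \ge\ \frac1c\int|h'(s)|\,|s'|\ \ge\ \frac2c.$$
This is possible for only finitely many $n$. So the category with one morphism from $x_n$ to $y_n$ for each $n$ is realized by no structure equivalent to $g_0$, although Theorem B realizes it.

**Paths between pairs do not suffice.** Choose $h$ so that there are distinct critical points with $f(x)>f(y)=f(y')>f(z)$. Let $\mathcal C(x,y)$, $\mathcal C(y,z)$, $\mathcal C(x,y')$ and $\mathcal C(y',z)$ be points. Let $\mathcal C(x,z)$ be an interval joining the two composites.

Remove from $M$ the points of the level $f(y)$ at a small fixed distance from $y$. On the remaining open set, the five path spaces are still non-empty. A representation, evaluated at the level $f(y)$, would give a path from $y$ to $y'$ inside that level, and no such path exists. Hence no Riemannian structure on this open set realizes $\mathcal C$.

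## References

[AM1] A. Abbondandolo, P. Majer, *When the Morse index is infinite*, arXiv:math/0403552.

[AM2] A. Abbondandolo, P. Majer, *A Morse complex for infinite dimensional manifolds, Part I*, Adv. Math. 197 (2005), 321–410.

[Be] C. Bessaga, *Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere*, Bull. Acad. Polon. Sci. 14 (1966), 27–31.

[Bu] D. Burghelea, *Diffeomorphisms for Hilbert manifolds and handle decomposition*, Bull. Amer. Math. Soc. 76 (1970), 352–357.

[BK] D. Burghelea, N. H. Kuiper, *Hilbert manifolds*, Ann. of Math. 90 (1969), 379–417.

[CL] M. E. Calle, F. Liu, *On the classifying space of a Morse flow category*, arXiv:2603.23695.

[CJS] R. L. Cohen, J. D. S. Jones, G. B. Segal, *Floer's infinite dimensional Morse theory and homotopy theory*, in The Floer Memorial Volume, Birkhäuser, 1995, 297–325.

[Du] J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.

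[EE] J. Eells, K. D. Elworthy, *Open embeddings of certain Banach manifolds*, Ann. of Math. 91 (1970), 465–485.

[El] K. D. Elworthy, *Embeddings, isotopy and stability of Banach manifolds*, Compositio Math. 24 (1972), 175–226.

[Ku] N. H. Kuiper, *The homotopy type of the unitary group of Hilbert space*, Topology 3 (1965), 19–30.

[Q] L. Qin, *On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds*, arXiv:1012.3643.

[We] K. Wehrheim, *Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing*, Geom. Topol. Monogr. 18 (2012), 369–450.

[WY] F. W. Wilson, J. A. Yorke, *Lyapunov functions and isolating blocks*, J. Differential Equations 13 (1973), 106–123.
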